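\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm,a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[itemize,1]{label=\ensuremath{\diamond}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ulin}{u_{\mathrm{lin}}}

\title[Orbital Stability of Klein-Gordon Plane Waves]{Orbital Stability of Klein-Gordon Plane Waves via Energy Flux through Light Cones}
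\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Bukieda, Gar\'enaux, and de Rijk on the orbital stability of plane waves in the complex Klein-Gordon equation under localized perturbations and unbounded phase modulations. In characteristic variables, the energy density splits into two parts. The spectral condition makes both parts positive, so that energy can only leave a backward light cone. The argument therefore takes place on compact sets, where d'Alembert's formula and the divergence theorem suffice. It needs no semigroup theory and no distinction between real, zero, and imaginary mass. We also show that the factor $\sqrt R$ in the original $H^1$-estimate on intervals of radius $R$ cannot hold uniformly in $R$, and we prove that estimate with the optimal factor $1+R$.
\end{abstract}

\maketitle

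\section{Introduction}

We consider the complex Klein-Gordon equation on the line,
\begin{align} \label{e:KG}
u_{tt} - u_{xx} + f\big(|u|^2\big) u = 0, \qquad x \in \RR, \quad t \geq 0, \quad u(x,t) \in \CC,
\end{align}
where $f \in \cC^2([0,\infty),\RR)$. The plane wave $a\re^{\ri kx + \ri \omega t}$, with amplitude $a > 0$, wave number $k \in \RR$, and frequency $\omega \in \RR$, solves~\eqref{e:KG} exactly when
\begin{align} \label{e:disp}
\omega^2 = k^2 + f\big(a^2\big).
\end{align}

A locally perturbed plane wave does not decay and has no spatial period, so the variational theory of Grillakis, Shatah, and Strauss~\cite{GSS} does not cover it. For the nonlinear Schr\"odinger equation, Zhidkov~\cite{Zhidkov} overcame this by combining polar coordinates with a renormalized energy. Bukieda, Gar\'enaux, and de Rijk~\cite{BGR} developed this idea for~\eqref{e:KG}. They obtained orbital stability, locally uniformly in space, under the spectral condition
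\begin{align} \label{e:cond}
a^2 f'\big(a^2\big) > 2\max\big\{0,-f\big(a^2\big)\big\}.
\end{align}
Theirs is the only proof of this result that we know of. Bukieda and de Rijk~\cite{BR} later introduced a method for general periodic waves, which adds Floquet-Bloch theory and Duhamel estimates to the variational argument, and applied it to the Korteweg-de Vries equation.

\subsection{Goal, challenges, and strategy}

Our goal is a simpler proof of the result in~\cite{BGR}. The original argument integrates an energy over the whole line, so it must keep track of the solution at spatial infinity. It subtracts a modulated wave in a co-moving frame and solves the resulting perturbation equation by semigroup theory. It then transfers Sobolev bounds to polar coordinates, shows that a corrected energy is finite and conserved, and excludes blow-up. Coercivity is proved separately for each of the cases $f(a^2) > 0$, $f(a^2) = 0$, and $f(a^2) < 0$.

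We avoid these steps by using the sign of the energy \emph{flux}. With $\partial_\pm = \partial_t \pm \partial_x$, the local conservation of energy takes the form
\begin{align} \label{e:law}
\partial_- \cE_+ + \partial_+ \cE_- = 0.
\end{align}
A single discriminant inequality, which comes directly from~\eqref{e:cond}, makes \emph{each} of $\cE_+$ and $\cE_-$ pointwise coercive when $|u|$ is close to $a$. Hence the energy in the slices of a backward light cone cannot increase. These cones are compact, so no information at spatial infinity is needed. We may thus cut off the nonlinearity, solve for $u$ itself for all times by Picard iteration, and check afterwards that the cutoff is never active. Spatial localization is then a consequence of the estimate.

\begin{remark}
The polar coordinates come from~\cite{BGR,Zhidkov}, and $\cE_+ + \cE_-$ is essentially the energy density of~\cite{BGR}; see Remark~\ref{r:energy}. Cutting off the nonlinearity and integrating over cones are classical techniques; for the latter, see~\cite[\S2.4]{Evans} and the relative entropy method~\cite{Dafermos}. At the linearized level, currents that are positive for every observer are known in relativistic hydrodynamics as information currents~\cite{GAH}. In particular, the quadratic part of our current has the same form as the one computed by Gavassino and Soloviev~\cite[\S III]{GS} for the order parameter of a superfluid. They also observe that its positivity condition does not depend on the observer. Here we use the exact nonlinear identity~\eqref{e:law}. Our proof relies on no stability result or estimate from these works.
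\end{remark}

\subsection{Main result}

As in~\cite{BGR}, we prescribe the initial data
\begin{align} \label{e:IC}
u(x,0) = a\re^{\ri kx + \ri\theta_\infty(x)} + w_0(x), \qquad u_t(x,0) = \ri\omega a\re^{\ri kx + \ri\theta_\infty(x)} + v_0(x),
\end{align}
and look for solutions in the class
\begin{align*}
\cX = \cC\big([0,\infty),H^2_\loc(\RR)\big) \cap \cC^1\big([0,\infty),H^1_\loc(\RR)\big) \cap \cC^2\big([0,\infty),L^2_\loc(\RR)\big).
\end{align*}

\begin{theorem} \label{t:main}
Suppose that $a > 0$ and $k,\omega \in \RR$ satisfy~\eqref{e:disp} and~\eqref{e:cond}. There are $C,\delta > 0$ with the following property. Let $w_0 \in H^2(\RR)$, $v_0 \in H^1(\RR)$, and $\theta_\infty \in \cC^1(\RR,\RR)$ with $\theta_\infty' \in H^1(\RR)$, and assume
\begin{align*}
E_0 := \norm{\theta_\infty'}_{L^2(\RR)} + \norm{w_0}_{H^1(\RR)} + \norm{v_0}_{L^2(\RR)} \leq \delta.
\end{align*}
Then the problem~\eqref{e:KG},~\eqref{e:IC} has exactly one solution $u \in \cX$, and the following statements hold.
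\begin{itemize}
\item \emph{(Local orbital stability)} For all $x_* \in \RR$ and $t \geq 0$ there is $\gamma = \gamma(x_*,t) \in \RR$ such that, for every $R > 0$,
\begin{align} \label{e:orbital}
\norm{u(t) - a\re^{\ri k(\cdot) + \ri\omega t + \ri\gamma}}_{H^1(x_*-R,x_*+R)} \leq C(1+R)E_0.
\end{align}
\item \emph{(Phase and radius)} We have
\begin{align} \label{e:polar}
u(x,t) = a\re^{\ri kx + \ri\omega t + \ri\theta_\infty(x)}\,\re^{\varrho(x,t) + \ri\vartheta(x,t)}
\end{align}
with functions $\varrho,\vartheta \in \cC^1(\RR\times[0,\infty),\RR)$ which, for all $t \geq 0$, obey
\begin{align} \label{e:bounds}
\begin{split}
\norm{\varrho(t)}_{H^1(\RR)} + \norm{\varrho_t(t)}_{L^2(\RR)} + \norm{\vartheta_x(t)}_{L^2(\RR)} + \norm{\vartheta_t(t)}_{L^2(\RR)} &\leq CE_0,\\
\norm{\vartheta(t)}_{L^2(\RR)} &\leq CE_0(1+t).
\end{split}
\end{align}
In particular, $\varrho(t),\vartheta(t) \in H^1(\RR)$ and $\varrho_t(t),\vartheta_t(t) \in L^2(\RR)$.
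\end{itemize}
\end{theorem}

\begin{remark} \label{r:R}
Theorem~\ref{t:main} is the main theorem of~\cite[\S1.2]{BGR} with two changes. First, the hypothesis $(k,\omega) \neq (0,0)$ is dropped. Second, the right-hand side of~\eqref{e:orbital} is printed there as $C\sqrt R\,E_0$, with $C$ independent of $R > 0$. \emph{In that form the estimate is false}, both as $R \to 0$ and as $R \to \infty$: Proposition~\ref{p:sharp} shows that the factor $1+R$ is optimal, already at $t = 0$.

The printed estimate does follow from~\eqref{e:orbital} for $R$ in any compact subset of $(0,\infty)$, with $C$ depending on that subset. For $R \geq 1$ it also holds with $L^\infty$ in place of $H^1$; see~\eqref{e:sup}. Linear growth in $R$ agrees with the corresponding estimate in~\cite{BR}.
\end{remark}

\subsection{Discussion and outlook}

Because the proof is local, it gives uniqueness in the whole class $\cX$, with no condition at spatial infinity. The modulation $\theta_\infty$ enters only through the initial energy and never as a coefficient of an equation. The restriction to one dimension matters for the use of d'Alembert's formula and of the embedding $H^1 \hookrightarrow L^\infty$. We do not address the growth of $\norm{\vartheta(t)}_{L^2(\RR)}$ at rate $\sqrt t$ that was observed numerically in~\cite{BGR}.

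\subsection{Organization}

We define $\cE_\pm$ in~\S\ref{s:coord}, solve the equation with cutoff in~\S\ref{s:exist}, and prove conservation and coercivity in~\S\ref{s:energy}. Theorem~\ref{t:main} follows in~\S\ref{s:proof}. The example behind Remark~\ref{r:R}, which is not needed for the proof, is given in~\S\ref{s:sharp}.

We write $A \lesssim B$ if $A \leq CB$ for a constant $C > 0$ depending only on $f,a,k,\omega$, and $A \asymp B$ if $A \lesssim B \lesssim A$. Note that functions in $\cX$ are $\cC^1$ on $\RR\times[0,\infty)$ and that their second derivatives are square integrable on compact subsets.

\section{Characteristic variables and energy} \label{s:coord}

In this section, we factor out the plane wave and introduce the two energy densities. Put
\begin{align} \label{e:defw}
u = a\re^{\ri kx + \ri\omega t}\,w, \qquad n = |w|^2 - 1, \qquad V(n) = \int_0^n \Big(f\big(a^2 + a^2 s\big) - f\big(a^2\big)\Big) \dd s,
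\end{align}
and let $\omega_\pm = \omega \pm k$. Then~\eqref{e:disp} reads $\omega_+\omega_- = f(a^2)$, and~\eqref{e:KG} becomes
\begin{align} \label{e:w}
\partial_+\partial_- w + \ri\omega_+\partial_- w + \ri\omega_-\partial_+ w + V'(n)w = 0.
\end{align}
Given a weight $\lambda > 0$ and a representation $w = \re^{\varrho + \ri\phi}$ with real $\varrho$ and $\phi$, we define
\begin{align} \label{e:defE}
\cE_\pm = \lambda^{\pm1}|\partial_\pm w|^2 \pm \beta n\,\partial_\pm\phi + \lambda^{\mp1}V(n), \qquad \beta = \lambda\omega_+ - \lambda^{-1}\omega_-.
\end{align}
These densities will control the quantity
\begin{align*}
Q = \varrho^2 + \varrho_x^2 + \varrho_t^2 + \phi_x^2 + \phi_t^2.
\end{align*}

\begin{remark} \label{r:energy}
With $c = (\lambda^2-1)/(\lambda^2+1)$, one has
\begin{align*}
\frac{\cE_+ + \cE_-}{\lambda + \lambda^{-1}} = |w_t + cw_x|^2 + (1-c^2)|w_x|^2 + V(n) + 2(k+c\omega)n\phi_x.
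\end{align*}
Up to a multiple of $\phi_x$, this is the integrand of the energy used in~\cite[\S2]{BGR} in the frame of speed $c$. We will not need this identity.
\end{remark}

\section{Existence analysis} \label{s:exist}

In this section, we recall the classical Picard iteration for semilinear wave equations. Differentiability on $\CC = \RR^2$ is meant in the real sense.

\begin{proposition} \label{p:exist}
Let $G \in \cC^1(\CC,\CC)$, $u_0 \in H^2_\loc(\RR)$, and $u_1 \in H^1_\loc(\RR)$. The problem
\begin{align*}
u_{tt} - u_{xx} = G(u), \qquad u(0) = u_0, \quad u_t(0) = u_1
\end{align*}
has at most one solution in $\cX$. If $G$ has compact support, then a solution in $\cX$ exists.
\end{proposition}

\begin{proof}
By d'Alembert's formula, $u \in \cX$ is a solution if and only if $u = \ulin + SG(u)$, where
\begin{align*}
\ulin(x,t) &= \frac{u_0(x+t) + u_0(x-t)}{2} + \frac12\int_{x-t}^{x+t} u_1(y) \dd y,\\
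Sh(x,t) &= \frac12\int_0^t\int_{x-t+s}^{x+t-s} h(y,s) \dd y \dd s.
\end{align*}
Here $\ulin \in \cX$. The operator $S$ preserves positivity, and $S^j1 = t^{2j}/(2j)!$. Since $\partial_\pm Sh(x,t) = \int_0^t h(x \pm (t-s),s) \dd s$, it maps $\cC^0$ to $\cC^1$ and $\cC^1$ to $\cC^2$.

Any two solutions $u,\tilde u$ are bounded on each triangle $\{0 \leq t \leq L - |x|\}$. On this triangle, $d = |u - \tilde u|$ therefore satisfies $d \leq MSd$ for some $M$. Iterating gives $d \leq (\sup d)\, M^jt^{2j}/(2j)!$ for all $j$, so $d = 0$.

If $G$ has compact support, let $M$ bound both $|G|$ and the Lipschitz constant of $G$. The iterates $u^{(0)} = \ulin$, $u^{(j)} = \ulin + SG(u^{(j-1)})$ satisfy $|u^{(j)} - u^{(j-1)}| \leq M^jt^{2j}/(2j)!$. They thus converge locally uniformly to a continuous solution of $u = \ulin + SG(u)$. This equation shows first that $u \in \cC^1$, and then that $u - \ulin \in \cC^2 \subset \cX$.
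\end{proof}

\section{Energy estimates} \label{s:energy}

In this section, we prove the two facts on which stability rests. The first is the energy balance on the truncated cones
\begin{align*}
K_{L,\tau} = \{(x,t) : 0 \leq t \leq \tau, \ |x| \leq L - t\}, \qquad 0 \leq \tau < L.
\end{align*}

\begin{lemma} \label{l:flux}
Let $u \in \cX$ solve~\eqref{e:KG} in $K_{L,\tau}$, and suppose that $w = \re^{\varrho + \ri\phi}$ there, with real $\cC^1$-functions $\varrho,\phi$. Then, for all $\lambda > 0$ and $t \in [0,\tau]$,
\begin{align} \label{e:flux}
\int_{t-L}^{L-t} (\cE_+ + \cE_-)(x,t) \dd x + 2\int_0^t \big(\cE_+(s-L,s) + \cE_-(L-s,s)\big) \dd s = \int_{-L}^{L} (\cE_+ + \cE_-)(x,0) \dd x.
\end{align}
\end{lemma}

\begin{proof}
We may assume $t > 0$. The first derivatives of $w$, and hence those of $\phi$, are continuous on $K_{L,\tau}$ and of class $H^1$ in its interior. This justifies the product rule and the divergence theorem below.

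Multiplying~\eqref{e:w} by $2\overline{\partial_\pm w}$ and taking real parts gives
\begin{align} \label{e:two}
\partial_\mp|\partial_\pm w|^2 + \partial_\pm V(n) \pm \omega_\pm J = 0, \qquad J = 2\Imag\big(\partial_+w\,\overline{\partial_-w}\big).
\end{align}
Since $\partial_\pm w = (\partial_\pm\varrho + \ri\partial_\pm\phi)w$ and $\partial_\pm n = 2|w|^2\partial_\pm\varrho$, we have
\begin{align*}
J = \partial_-n\,\partial_+\phi - \partial_+n\,\partial_-\phi = \partial_-(n\,\partial_+\phi) - \partial_+(n\,\partial_-\phi).
\end{align*}
Adding the two equations~\eqref{e:two} with weights $\lambda^{\pm1}$ therefore yields~\eqref{e:law}, that is,
\begin{align*}
\partial_t(\cE_+ + \cE_-) = \partial_x(\cE_+ - \cE_-).
\end{align*}
Integration over $K_{L,t}$ gives~\eqref{e:flux}.
\end{proof}

The second fact is that, for a suitable weight, every term in~\eqref{e:flux} is nonnegative as long as $\varrho$ is small.

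\begin{lemma} \label{l:positive}
Assume~\eqref{e:disp} and~\eqref{e:cond}. There are $\lambda,\varepsilon > 0$, depending only on $f,a,k,\omega$, such that $\cE_\pm \geq 0$ and $\cE_+ + \cE_- \asymp Q$ at every point where $|\varrho| \leq \varepsilon$.
\end{lemma}

\begin{proof}
Set $m = 2a^2f'(a^2)$. Since $\beta^2 = \lambda^2\omega_+^2 + \lambda^{-2}\omega_-^2 - 2\omega_+\omega_-$, we have
\begin{align*}
\inf_{\lambda > 0}\beta^2 = 2|\omega_+\omega_-| - 2\omega_+\omega_- = 4\max\big\{0,-f\big(a^2\big)\big\} < m.
\end{align*}
Fix $\lambda$ with $\beta^2 < m$, and let $Q_\pm = \varrho^2 + (\partial_\pm\varrho)^2 + (\partial_\pm\phi)^2$. As $\varrho \to 0$, we have $n = 2\varrho + \mathcal O(\varrho^2)$ and $V(n) = m\varrho^2 + \mathcal O(|\varrho|^3)$. Hence
\begin{align*}
\cE_\pm = \lambda^{\pm1}(\partial_\pm\varrho)^2 + \Big[\lambda^{\pm1}(\partial_\pm\phi)^2 \pm 2\beta\varrho\,\partial_\pm\phi + \lambda^{\mp1}m\varrho^2\Big] + \mathcal O\big(|\varrho|\,Q_\pm\big).
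\end{align*}
The quadratic form in brackets has determinant $m - \beta^2 > 0$ and is thus positive definite. So $\cE_\pm \asymp Q_\pm$ for small $|\varrho|$. Finally, $Q_+ + Q_- = 2Q$.
\end{proof}

\section{Proof of the main result} \label{s:proof}

We now combine the two lemmas with a continuity argument on the compact sets $K_{L,\tau}$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\lambda,\varepsilon$ from Lemma~\ref{l:positive}. Choose a compactly supported $G \in \cC^1(\CC,\CC)$ with $G(u) = -f(|u|^2)u$ for $|u| \leq a\re^\varepsilon$. By Proposition~\ref{p:exist}, the equation $u_{tt} - u_{xx} = G(u)$ has a solution $u \in \cX$ with data~\eqref{e:IC}. Define $w$ by~\eqref{e:defw}. Below, $\delta \in (0,1]$ is taken small, depending only on $f,a,k,\omega$.

\smallskip
\emph{Initial data.} Let $z = a^{-1}\re^{-\ri kx - \ri\theta_\infty}w_0$. Then
\begin{align*}
w(0) = \re^{\ri\theta_\infty}(1+z), \qquad w_t(0) = a^{-1}\re^{-\ri kx}(v_0 - \ri\omega w_0),
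\end{align*}
and $\norm{z}_{H^1(\RR)} \lesssim \norm{w_0}_{H^1(\RR)} + \norm{\theta_\infty'}_{L^2(\RR)}\norm{w_0}_{L^\infty(\RR)} \lesssim E_0$. For small $\delta$ we thus have $|z| \leq \frac12$, and the principal logarithm $\varrho_0 + \ri\vartheta_0 = \log(1+z)$ satisfies
\begin{align*}
\norm{\varrho_0}_{H^1(\RR)} + \norm{\vartheta_0}_{H^1(\RR)} \lesssim E_0, \qquad |\varrho_0| \leq \varepsilon.
\end{align*}
If $w$ has no zero in the convex set $K_{L,\tau}$, then it has a unique $\cC^1$-logarithm $\varrho + \ri\phi$ there with $\varrho(0) = \varrho_0$ and $\phi(0) = \theta_\infty + \vartheta_0$. As $\varrho_t + \ri\phi_t = w_t/w$, the bounds above give
\begin{align} \label{e:Q0}
\int_{-L}^L Q(x,0) \dd x \lesssim E_0^2.
\end{align}

\smallskip
\emph{Continuity argument.} Fix $L > 1$. Let $\tau$ be the largest number in $[0,L-1]$ such that $\re^{-\varepsilon} \leq |w| \leq \re^\varepsilon$ on $K_{L,\tau}$. It exists because $w$ is continuous and $|\varrho_0| \leq \varepsilon$. In $K_{L,\tau}$ the function $u$ solves~\eqref{e:KG}, so Lemmas~\ref{l:flux} and~\ref{l:positive} and the bound~\eqref{e:Q0} yield
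\begin{align} \label{e:key}
\int_{t-L}^{L-t} Q(x,t) \dd x \lesssim E_0^2, \qquad 0 \leq t \leq \tau.
\end{align}
These intervals have length at least $2$, so $H^1$ embeds into $L^\infty$ on them with a uniform constant. Hence $|\varrho| \lesssim E_0$ on $K_{L,\tau}$. For small $\delta$, independent of $L$ and $\tau$, this gives $|\varrho| \leq \varepsilon/2$ on $K_{L,\tau}$. If $\tau < L-1$, the uniform continuity of $w$ on $K_{L,L-1}$ would allow us to increase $\tau$. Therefore $\tau = L-1$.

Now let $L \to \infty$. We find that $w = \re^{\varrho + \ri\phi}$ with $|\varrho| \leq \varepsilon$ on all of $\RR\times[0,\infty)$, and that
\begin{align} \label{e:global}
\int_\RR Q(x,t) \dd x \lesssim E_0^2, \qquad t \geq 0.
\end{align}
In particular, $u$ solves~\eqref{e:KG} everywhere. It is the only solution in $\cX$, by Proposition~\ref{p:exist} applied to the nonlinearity $-f(|u|^2)u$ without cutoff.

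\smallskip
\emph{Conclusion.} Set $\vartheta = \phi - \theta_\infty$. Then~\eqref{e:polar} holds, and~\eqref{e:global} gives the first bound in~\eqref{e:bounds}. The second follows from $\vartheta(t) = \vartheta_0 + \int_0^t \phi_t(s) \dd s$ and Minkowski's inequality.

Finally, let $\gamma = \phi(x_*,t)$ and $I = (x_*-R,x_*+R)$. By~\eqref{e:global} and $|\varrho| \leq \varepsilon$, we have $\norm{w_x(t)}_{L^2(\RR)} \lesssim E_0$. For $x \in I$, the Cauchy-Schwarz inequality then gives
\begin{align} \label{e:sup}
|w(x,t) - \re^{\ri\gamma}| \leq |\re^{\varrho(x_*,t)} - 1| + \sqrt R\,\norm{w_x(t)}_{L^2(\RR)} \lesssim \big(1 + \sqrt R\big)E_0.
\end{align}
Consequently,
\begin{align*}
\norm{u(t) - a\re^{\ri k(\cdot) + \ri\omega t + \ri\gamma}}_{H^1(I)} \asymp \norm{w(t) - \re^{\ri\gamma}}_{H^1(I)} \lesssim \sqrt R\big(1 + \sqrt R\big)E_0 + E_0 \lesssim (1+R)E_0,
\end{align*}
which is~\eqref{e:orbital}.
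\end{proof}

\section{Sharpness of the local estimate} \label{s:sharp}

In this section, we show that the dependence on $R$ in~\eqref{e:orbital} cannot be improved, however small the data are.

\begin{proposition} \label{p:sharp}
For all $R,\delta > 0$ there is $\theta_\infty \in \cC_c^\infty(\RR,\RR)$ such that the data~\eqref{e:IC} with $w_0 = v_0 = 0$ satisfy $0 < E_0 \leq \delta$ and
\begin{align*}
\inf_{\gamma \in \RR}\,\norm{u(0) - a\re^{\ri k(\cdot) + \ri\gamma}}_{H^1(-R,R)} \gtrsim (1+R)E_0.
\end{align*}
\end{proposition}

\begin{proof}
Fix, once and for all, $h \in \cC_c^\infty(\RR,\RR)$ with $h(x) = x$ on $[-1,1]$. Let $\theta_\infty(x) = \eta h(x/R)$, where $\eta \in (0,1]$ is so small that $E_0 = \eta R^{-1/2}\norm{h'}_{L^2(\RR)} \leq \delta$.

On $(-R,R)$ we have $w(x,0) = \re^{\ri\eta x/R}$. For every $\gamma$, the function $w(0) - \re^{\ri\gamma}$ therefore has odd part $\ri\sin(\eta x/R)$, and its derivative has modulus $\eta/R$. Using $|\sin s| \geq |s|/2$ for $|s| \leq 1$, we obtain
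\begin{align*}
\norm{w(0) - \re^{\ri\gamma}}_{H^1(-R,R)}^2 \geq \frac{\eta^2R}{6} + \frac{2\eta^2}{R} \gtrsim (1+R)^2E_0^2.
\end{align*}
Multiplication by $a\re^{\ri kx}$ changes the $H^1$-norm by a factor that is bounded above and below independently of $R$. This proves the claim.
\end{proof}

\begin{remark}
Since $(1+R)/\sqrt R$ is unbounded at both ends of $(0,\infty)$, Proposition~\ref{p:sharp} excludes a uniform bound $C\sqrt R\,E_0$. The discrepancy arises in the last step of~\cite[\S5]{BGR}. There, Poincar\'e's inequality on $I$ is used with constant $2\sqrt R$, whereas its constant is of order $R$. In addition, the derivative part of the $H^1$-norm gains no small factor as $R \to 0$. Neither point affects the energy estimates of~\cite{BGR} or its conclusion that the plane wave is stable.
\end{remark}

\end{document}
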